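# A short proof of the singularity theorems for flat fronts in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kokubu, Rossman, Saji, Umehara and Yamada characterized the cuspidal edges and swallowtails of flat fronts in $H^3$. They also showed that all but finitely many parallels of a complete flat front have only these singularities, unless the front covers an hourglass. We give short proofs of both theorems. The first comes from factoring one analytic function, with no theory of unfoldings. The second comes from one differential identity, with no classification of ends.

## 1. The theorems and their known proofs

### Setting

A *front* is a map $f$ from a surface to a 3-manifold, together with a field of tangent planes $\Pi\supset\operatorname{im}df$ along $f$, such that $L=(f,\Pi)$ is an immersion.

We use the standard description of flat fronts in $H^3=\{aa^*:a\in SL(2,\mathbb C)\}$ from [GMM, KUY]. The domain is a connected Riemann surface $M$. The front and its unit normal are $f=EE^*$ and $\nu=E\operatorname{diag}(1,-1)E^*$, where $E:\widetilde M\to SL(2,\mathbb C)$ is holomorphic on the universal cover and

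$$E^{-1}dE=\begin{pmatrix}0&\theta\\ \omega&0\end{pmatrix}.$$

The *canonical forms* $\omega,\theta$ have no common zero. Deck transformations multiply $E$ on the right by constant diagonal unitary matrices. Hence $Q=\omega\theta$ is defined on $M$, and so are $|\theta/\omega|$ and $d\log(\theta/\omega)$ when $Q\not\equiv0$. The parallel front $f_t=f\cosh t+\nu\sinh t$ has canonical forms $e^t\omega$ and $e^{-t}\theta$.

A front is *complete* if its first fundamental form agrees with a complete Riemannian metric outside a compact set. Like [KRSUY], we use the following earlier result ([GMM, Lemma 2], [KUY, Lemma 3.3 and Corollary 3.4]).

> **(E)** Let $f$ be a complete flat front with $Q\not\equiv0$. Then the metric $|\omega|^2+|\theta|^2$ is complete, and $M$ is a compact Riemann surface $\overline M$ minus finitely many points. At each puncture $z=0$, each of $\omega,\theta$ is a real power of $z$ times a nonvanishing holomorphic form. In particular, $Q$ and $d\log(\theta/\omega)$ are meromorphic on $\overline M$.

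The *hyperbolic Gauss maps* are $G=E_{11}/E_{21}$ and $G_*=E_{12}/E_{22}$. Up to congruence, an *hourglass* is a flat front on $\mathbb C\setminus\{0\}$ with $G=z$ and $G_*=\mu z$, where $\mu<0$ and $\mu\neq-1$.

To define the two model singularities, put

$$P_3=s^3+bs+c,\qquad P_4=s^4+as^2+bs+c .$$

The equations $P_n=\partial_sP_n=0$ are equivalent to $(a,b,c)=g_n(a,s)$, where

$$g_3(a,s)=(a,\,-3s^2,\,2s^3),\qquad g_4(a,s)=(a,\,-4s^3-2as,\,3s^4+as^2).$$

A point $p$ is a *cuspidal edge* ($n=3$) or a *swallowtail* ($n=4$) of $f$ if $\Phi\circ f=g_n\circ\chi$ for local diffeomorphisms $\chi,\Phi$ sending $p$ and $f(p)$ to the origins.

One can instead ask only that the *images* be locally diffeomorphic. This means that $\Phi(f(V))$ and $g_n(W)$ agree near $0=\Phi(f(p))$, for some neighbourhoods $V$ of $p$ and $W$ of $0$. We prove sufficiency of the criteria in the first, stronger sense, and necessity in the second, weaker sense. So the theorems hold with either definition.

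### Statements

In a complex coordinate $z$, write $\omega=\hat\omega\,dz$ and $\theta=\hat\theta\,dz$. Where $Q\ne0$, put $\alpha=\hat\theta'/\hat\theta$, $\beta=\hat\omega'/\hat\omega$, and

$$A=\frac{\alpha-\beta}{\sqrt{\hat\omega\hat\theta}},\qquad 
B=\frac{(\alpha'-\frac12\alpha^2)-(\beta'-\frac12\beta^2)}{\hat\omega\hat\theta}.$$

The numerator of $B$ is the difference of the Schwarzian derivatives of $\int\theta$ and $\int\omega$. The sign of $A$ will not matter. The condition $A\neq0$ means $\hat\omega'\hat\theta-\hat\theta'\hat\omega\ne0$.

**Theorem 1** ([KRSUY, Theorem 1.1]). *A point $p$ of a flat front is singular if and only if $|\hat\omega(p)|=|\hat\theta(p)|$. A singular point $p$ is*

- *a cuspidal edge if and only if $\operatorname{Im}A\neq0$ at $p$;*
- *a swallowtail if and only if $A\neq0$, $\operatorname{Im}A=0$ and $\operatorname{Re}B\neq0$ at $p$.*

**Theorem 2** ([KRSUY, Theorem 1.2]). *Let $f$ be a complete flat front that is not a covering of an hourglass. Then, for all but finitely many $t$, every singular point of $f_t$ is a cuspidal edge or a swallowtail.*

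### Earlier proofs

Theorem 1 is deduced in [KRSUY] from a criterion for general fronts, their Proposition 1.3. The proof of that criterion builds adapted coordinates, slices the front into plane fronts, and checks that a family of tangent lines is versal. It then quotes the uniqueness of discriminants of versal unfoldings [BG]. It also uses Zakalyukin's lemma [Z], whose properness hypothesis is treated in [Add] and [HNSUY].

Saji, Umehara and Yamada [SUY] extend the same method to all $A_k$ singularities; see also the book [USY]. Ishikawa [I] gives another route, through Whitney's normal forms for folds and cusps and the theory of openings.

For Theorem 2, I know only the original proof [KRSUY, §4]. It studies the accumulation of bad points by separate expansions at ordinary points, umbilics, non-cylindrical ends, and regular and irregular cylindrical ends.

### What is new

The statements are those of [KRSUY]. The proofs are simplified in three ways.

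1. The normalizing diffeomorphisms of both source and target are read off from the coefficients of one polynomial. Neither the versality theorem nor Whitney's normal forms are used. The only tool is the Weierstrass factorization, whose short proof is included.
2. Only a special case of Zakalyukin's lemma is needed, and only for necessity. We prove it directly.
3. The whole case analysis at umbilics and ends is replaced by the identity (5) below and the fact that zeros of a Laurent series are isolated.

Beyond the setting above, the proofs of Theorems 1 and 2 use only first-course analysis and geometry. We also recover the criterion for general smooth fronts and the genericity theorem of [KRSUY]. For the smooth criterion alone, we quote Malgrange's preparation theorem.

Several ingredients are classical: generating functions [AGV], the reduction of a one-variable family to a polynomial by preparation, and curvature-line coordinates on flat surfaces. The idea of Lemma 5 is Zakalyukin's, and that lemma is a special case of [HNSUY, Theorem A].

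## 2. Recognizing the two models

For a front $f$, let $\lambda$ be the determinant of $df:TM\to\Pi$ in local frames. It is defined up to a nonvanishing factor, and its zeros are the singular points.

A singular point $p$ is *non-degenerate* if $d\lambda(p)\neq0$. Then $df_p$ has rank one, since otherwise $\lambda$ would vanish to second order. Near $p$ the singular set is a regular curve $\gamma$ with $\gamma(0)=p$. Let $\eta$ span $\ker df$ along $\gamma$, and put $\delta=\det(\dot\gamma,\eta)$. The conditions of [KRSUY] are:

- $(C_3)$: $p$ is non-degenerate and $\delta(0)\ne0$.
- $(C_4)$: $p$ is non-degenerate and $\delta$ has a simple zero at $0$.

They do not depend on any choice of coordinates or frames.

Suppose that in coordinates $(u,v)$ we have $f_v=0$ on the singular set. Taking $\dot\gamma=(\lambda_v,-\lambda_u)$ and $\eta=\partial_v$ gives $\delta=\lambda_v\circ\gamma$. So at a singular point,

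$$(C_3)\iff\lambda_v\neq0,\qquad (C_4)\iff\lambda_v=0\ \text{ and }\ \lambda_u\lambda_{vv}\neq0. \tag{1}$$

**Lemma 3** (Weierstrass). *Let $F(q,X)$ be real analytic near $0\in\mathbb R\times\mathbb R^3$, and let $F(q,0)$ vanish to order exactly $n$ at $q=0$. Then $F=eW$, with $e,W$ real analytic, $e(0)\neq0$, and $W$ a monic polynomial in $q$ of degree $n$ satisfying $W(q,0)=q^n$.*

*Proof.* Extend $F$ holomorphically, and choose $\varepsilon$ with $F(q,0)\neq0$ for $0<|q|\le\varepsilon$. For small $X$, the function $F(\cdot,X)$ has exactly $n$ zeros $q_1,\dots,q_n$ in this disc. Their power sums

$$\sum_j q_j^k=\frac1{2\pi i}\oint_{|q|=\varepsilon}q^k\,\frac{F_q}{F}\,dq$$

are holomorphic in $X$. By Newton's identities, so are the coefficients of $W=\prod_j(q-q_j)$. They are real for real $X$, since the zeros are then symmetric under conjugation. For each $X$, the quotient $e=F/W$ is holomorphic and zero-free on the disc. Cauchy's formula on $|q|=\varepsilon$ shows that it is holomorphic in $(q,X)$. ∎

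**Proposition 4** (sufficiency). *If a real analytic front satisfies $(C_n)$ at $p$, then $\Phi\circ f=g_n\circ\chi$ for local diffeomorphisms $\chi,\Phi$ sending $p$ and $f(p)$ to the origins.*

*Proof.* **Step 1: a generating function.** Choose analytic coordinates $X=(x,y,z)$ centred at $f(p)$ such that $\Pi_p$ is the $xy$-plane and $\operatorname{im}df_p$ is the $x$-axis. Then $\Pi=\ker(dz-r\,dx-q\,dy)$, where $r,q$ are functions on the source vanishing at $p$. Writing $x,y,z$ also for the components of $f$, the map $(x,y,z,r,q)$ is an immersion and

$$dz=r\,dx+q\,dy .$$

At $p$ we have $dx\ne0$ and $dy=dz=0$. The exterior derivative of the displayed equation then gives $dr\wedge dx=0$ at $p$. Hence $(x,q)$ are coordinates on the source.

Put $S=qy-z$. Then $dS=y\,dq-r\,dx$, so

$$f(x,q)=(x,\ S_q,\ qS_q-S),$$

and $S$, $dS$ and $dS_q=dy$ all vanish at the origin. Since $f_q=S_{qq}\cdot(0,1,q)$, we can apply (1) with $\lambda=S_{qq}$ and $(u,v)=(x,q)$. It shows that

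- $S(0,q)$ vanishes to order exactly $n$;
- if $n=4$, then $S_x(0,q)$ vanishes to order exactly $2$.

**Step 2: factorization.** Treat $q,x,y,z$ as independent variables, and put

$$F(q,X)=S(x,q)-qy+z .$$

The equations $F=F_q=0$ say exactly that $X=f(x,q)$. Apply Lemma 3, and remove the term of degree $n-1$ by a shift $s=q-\tau(X)$. This gives

$$F=e\cdot P_n\bigl(s;\,a(X),b(X),c(X)\bigr), \tag{2}$$

where $\tau,a,b,c$ vanish at $0$. When $n=3$ the coefficient $a$ does not occur, and we set $a=x$.

**Step 3: the coefficients are coordinates.** Put $\Phi=(a,b,c)$, and let $\xi=(\xi_1,\xi_2,\xi_3)\in\ker d\Phi_0$. Differentiating (2) in the direction $\xi$ at $X=0$ gives

$$\xi_1S_x(0,q)-\xi_2q+\xi_3=(\partial_\xi e)\,q^n-n\,e\,(\partial_\xi\tau)\,q^{n-1}=O(q^{n-1}).$$

If $n=4$, the functions $S_x(0,q),\,q,\,1$ have orders $2,1,0$, so $\xi=0$. If $n=3$, then $\xi_1=0$ because $a=x$, and again $\xi=0$. Thus $\Phi$ is a local diffeomorphism.

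Consequently $(q,X)\mapsto(q-\tau(X),\Phi(X))$ is a local diffeomorphism of $\mathbb R^4$. By (2), it maps the surface

$$\{F=F_q=0\}=\{(q,f(x,q))\}$$

onto the surface

$$\{P_n=\partial_sP_n=0\}=\{(s,g_n(a,s))\}.$$

Its restriction is the required $\chi$. ∎

**Lemma 5** (necessity). *Let $f$ be a smooth front in $\mathbb R^3$ with $f(p)=0$. Suppose that near $p$ its regular points are dense and its image lies in $g_n(\mathbb R^2)$. Then $f$ satisfies $(C_n)$ at $p$.*

*Proof.* The model $g_n$ is a front with planes $\ker\bigl(dc+s\,db+(n-3)s^2da\bigr)$. We have $\partial_sg_n=(\partial_s^2P_n)\cdot(0,-1,s)$, so we may take $\lambda=6s$ for $n=3$ and $\lambda=12s^2+2a$ for $n=4$. By (1), $g_n$ satisfies $(C_n)$ at $0$.

The map $g_n$ is proper, because the roots of a monic polynomial are bounded in terms of its coefficients. Also, $a$ and $s$ can be read off smoothly from the point and the plane. So the lift $L_n$ of $g_n$ is an embedding with closed image.

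Let $Z$ be the closed set of $(a,b,c)$ for which $P_n$ has a real root of multiplicity at least three, or two real double roots. For $n=3$ it is a line. For $n=4$ it consists of the two curves $P_4=(s-r)^3(s+3r)$ and $P_4=(s^2-r^2)^2$, $r\in\mathbb R$. Over the complement of $Z$, the map $g_n$ is a proper injective immersion. Hence $g_n(\mathbb R^2)\setminus Z$ is an embedded surface.

An immersed piece of surface cannot lie in $Z$. So the regular points of $f$ that map outside $Z$ are dense near $p$. At each of them, $\Pi$ is the tangent plane of $g_n(\mathbb R^2)\setminus Z$. Thus $L=(f,\Pi)$ maps a dense subset of a neighbourhood of $p$, and hence all of that neighbourhood, into the closed set $L_n(\mathbb R^2)$.

Now $\chi=L_n^{-1}\circ L$ is an immersion between surfaces, so it is a local diffeomorphism. Moreover $\chi(p)=0$, because $g_n^{-1}(0)=\{0\}$. Therefore $f=g_n\circ\chi$ inherits $(C_n)$. ∎

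**Remark** (general fronts). Regular points are dense near a non-degenerate singular point. So such a point of an analytic front is a cuspidal edge exactly when $(C_3)$ holds, and a swallowtail exactly when $(C_4)$ holds. Malgrange's preparation theorem [H, §7.5] is Lemma 3 with "smooth" in place of "real analytic". With it, the same proof gives this criterion for smooth fronts, which is [KRSUY, Proposition 1.3]. Flat fronts are analytic, so the smooth case is not needed below.

## 3. Proof of Theorem 1

The plane $\Pi=\nu^\perp\subset T_fH^3$ consists of the matrices $E\begin{pmatrix}0&\xi\\ \bar\xi&0\end{pmatrix}E^*$ with $\xi\in\mathbb C$, and

$$df=E\begin{pmatrix}0&\theta+\bar\omega\\ \bar\theta+\omega&0\end{pmatrix}E^* .$$

Identifying $\Pi$ with $\mathbb C$, we have $df=\theta+\bar\omega$. Its real determinant is $|\hat\theta|^2-|\hat\omega|^2$, which proves the first assertion. Since $\omega$ and $\theta$ have no common zero, $Q\neq0$ at every singular point.

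Near any point where $Q\ne0$, choose a holomorphic $h$ with $e^{2h}=\theta/\omega$, and a coordinate $w=u+iv$ with $dw=e^h\omega$. Put

$$\varphi=\operatorname{Re}h=\tfrac12\log|\theta/\omega| .$$

Then $\omega=e^{-h}dw$, $\theta=e^hdw$, and

$$df=2e^{i\operatorname{Im}h}\,(\cosh\varphi\;du+i\sinh\varphi\;dv).$$

The determinant $4\cosh\varphi\sinh\varphi$ is $\varphi$ times a positive smooth function, and $f_v=0$ where $\varphi=0$. So (1) applies with $\lambda=\varphi$:

$$(C_3)\iff\varphi_v\neq0,\qquad (C_4)\iff\varphi_v=0\ \text{ and }\ \varphi_u\varphi_{vv}\neq0. \tag{3}$$

Take $\sqrt{\hat\omega\hat\theta}=dw/dz$, so that $A=2h_w$. The logarithmic derivative of $dw/dz$ is $\frac12(\alpha+\beta)$, and therefore

$$\frac{dA}{dw}=\frac{(\alpha-\beta)'-\frac12(\alpha-\beta)(\alpha+\beta)}{\hat\omega\hat\theta}=B .$$

Since $\varphi$ is harmonic, we obtain

$$A=2(\varphi_u-i\varphi_v),\qquad \operatorname{Re}B=2\varphi_{uu}=-2\varphi_{vv}. \tag{4}$$

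By (3) and (4), the conditions in Theorem 1 are exactly $(C_3)$ and $(C_4)$. They are sufficient by Proposition 4.

Conversely, suppose that $\Phi$ identifies the image of $f$ locally with that of $g_n$. The projection of the latter to the $(a,b)$-plane has interior points. By Sard's theorem, $f$ is therefore not singular everywhere. Since $f$ is analytic, its regular points are dense. Lemma 5, applied to $\Phi\circ f$, gives $(C_n)$. ∎

## 4. Proof of Theorem 2

If $Q\equiv0$, no $f_t$ has a singular point. So assume $Q\not\equiv0$.

Passing from $f$ to $f_t$ replaces $h$ by $h-t$ and leaves $w$, $A$ and $B$ unchanged. In particular, the singular set of $f_t$ is $\{\varphi=t\}$. Define the *bad set*

$$\mathcal B=\{p\in M:\ Q\neq0,\ \ A\in\mathbb R,\ \ A\operatorname{Re}B=0\ \text{ at }p\}.$$

By Theorem 1, $f_t$ has a singular point other than a cuspidal edge or swallowtail exactly when $t\in\varphi(\mathcal B)$. We must show that $\varphi(\mathcal B)$ is finite.

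Put $\zeta=A^2=4(dh)^2/Q$. This function is real and nonnegative on $\mathcal B$. By (E), the form $dh$ and the function $\zeta$ are meromorphic on $\overline M$. From $dA=B\,dw$ and $A\,dw=2\,dh$ we get

$$d\zeta=2AB\,dw=4B\,dh. \tag{5}$$

This identity shows that bad points are critical points of $\varphi$ along the curves where $\zeta$ is real.

**Lemma 6.** *Suppose that $\zeta$ is not constant. Let $p$ be a point of $M$, or a puncture at which $Q$ and $dh$ are meromorphic. Then $p$ has a neighbourhood $V$ such that $\varphi(\mathcal B\cap V)$ is finite.*

*Proof.* If $\zeta(p)\notin\mathbb R\cup\{\infty\}$, there are no bad points near $p$.

Otherwise, choose a coordinate disc centred at $p$ in which $\zeta=\zeta(p)+z^m$ or $\zeta=z^{-m}$, with $m\ge1$. Take it so small that the punctured disc lies in $M$ and contains no zero of $Q$. The bad points of the punctured disc lie on the $2m$ rays $z=re^{i\pi j/m}$, $r>0$.

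Along such a ray, $d\zeta/dr$ is real and nonzero. By (5), $A$ and $B$ are nonzero there. At a bad point of the ray, $B$ is therefore purely imaginary, and

$$\frac{d\varphi}{dr}=\operatorname{Re}\Bigl(\frac1{4B}\,\frac{d\zeta}{dr}\Bigr)=0 .$$

Since $dh$ is meromorphic at $p$, the function $d\varphi/dr=\operatorname{Re}(dh/dr)$ is a convergent Laurent series in $r$ with finitely many negative powers. If it vanishes identically, then $\varphi$ is constant on the ray. If not, it has no zeros for small $r>0$, so the ray has no bad points near $p$.

After shrinking the disc, each ray thus contributes at most one value to $\varphi(\mathcal B\cap V)$, and so does $p$. ∎

If $\zeta$ is not constant, Lemma 6 and the compactness of $\overline M$ show that $\varphi(\mathcal B)$ is finite. If $\zeta$ is a constant outside $[0,\infty)$, then $\mathcal B$ is empty. If $\zeta\equiv0$, then $\varphi$ is constant. The next lemma covers the remaining case and completes the proof of Theorem 2.

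**Lemma 7.** *If $f$ is complete and $\zeta$ is a positive constant, then $f$ is a covering of an hourglass.*

*Proof.* Since $(dh)^2=\zeta Q/4$, the form $dh$ has no poles on $M$. So $\theta/\omega$ has no zeros or poles, and $\omega,\theta$ vanish nowhere. Thus $h$ and $dw=e^h\omega$ are defined on all of $\widetilde M$, and $dh=k\,dw$ for a real constant $k\neq0$. Take $w=h/k$.

The complete metric $|\omega|^2+|\theta|^2$ is the pullback by $w$ of the metric $2\cosh(2ku)\,|dw|^2$ on $\mathbb C$. A local isometry from a complete manifold to a connected one is a covering. Hence $w$ identifies $\widetilde M$ with $\mathbb C$.

With $D=\operatorname{diag}(e^{kw/2},e^{-kw/2})$, we have

$$(ED)^{-1}d(ED)=\begin{pmatrix}k/2&1\\ 1&-k/2\end{pmatrix}dw .$$

Write this constant symmetric matrix as $R^{-1}\operatorname{diag}(\kappa,-\kappa)R$, where $\kappa>0$ and $R$ is the rotation through an angle $\sigma$. Its entries are nonzero, so $\sin2\sigma\ne0$ and $\cos2\sigma\neq0$. Up to a constant left factor, which is an isometry of $H^3$,

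$$E=\operatorname{diag}(e^{\kappa w},e^{-\kappa w})\,R\,D^{-1}.$$

Therefore

$$G=e^{2\kappa w}\cot\sigma,\qquad G_*=\mu G,\qquad \mu=-\tan^2\sigma\in(-\infty,0)\setminus\{-1\}.$$

The map $EE^*$ is invariant under $w\mapsto w+\pi i/\kappa$. So it equals $\check f\circ G$, where $\check f$ is a flat front on $\mathbb C\setminus\{0\}$ with Gauss maps $z$ and $\mu z$, that is, an hourglass. Finally, $G$ is invariant under deck transformations. The covering $G:\widetilde M\to\mathbb C\setminus\{0\}$ therefore descends to a covering $M\to\mathbb C\setminus\{0\}$. ∎

## 5. Genericity

Lemma 6 also gives the genericity theorem of [KRSUY, §3], without jet transversality.

**Corollary 8.** *Let $K$ be a compact subset of a simply connected domain $U\subset\mathbb C$. For $\ell$ holomorphic on $U$, consider the flat front with canonical forms $(dz,e^\ell dz)$. The set of $\ell$ for which all singular points in $K$ are cuspidal edges or swallowtails is open and dense for locally uniform convergence.*

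For holomorphic functions this topology is the compact-open $C^\infty$ topology used in [KRSUY].

*Proof.* Here $\varphi=\frac12\operatorname{Re}\ell$, $\zeta=e^{-\ell}\ell'^2$ and $B=e^{-\ell}(\ell''-\frac12\ell'^2)$. A bad singular point is given by the closed conditions $\varphi=0$, $\zeta\in[0,\infty)$ and $\zeta\operatorname{Re}B=0$. Since $K$ is compact, the set in question is open.

For density, add a small constant $c$ to $\ell$. This multiplies $\zeta$ and $B$ by $e^{-c}$. If $\zeta$ is a nonzero constant, a small imaginary $c\ne0$ makes $\zeta$ non-real, so $\mathcal B$ becomes empty.

Otherwise $\varphi(\mathcal B\cap K)$ is finite, by Lemma 6 or because $\varphi$ is constant. A real $c$ leaves $\mathcal B$ unchanged and adds $c/2$ to $\varphi$. So all but finitely many real $c$ work. ∎
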